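\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\newcommand\goe{\mathfrak g}
\newcommand\poe{\mathfrak p}
\newcommand\noe{\mathfrak n}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\newcounter{ABC}
\renewcommand\theABC{\Alph{ABC}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{thm}[ABC]{Theorem}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{Rigidity of $(2,3,5)$ distributions with semidefinite Cartan curvature}
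\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article examines the global consequences of a sign condition on the Cartan curvature of a generic rank two distribution in dimension five.
We prove a rigidity theorem of positive mass type: if the curvature is semidefinite and the distribution is standard outside a compact set, then the manifold and the distribution are standard.
We also show that the flat nilmanifolds form an open and closed subset of the distributions with semidefinite curvature, and deduce that the parametric h-principle fails for this curvature condition.
The Betti numbers, on the other hand, are not controlled by the sign of the curvature.
For every closed orientable $3$-manifold $N$ we construct a distribution with definite curvature on $N\times S^2$, and we disprove a Bochner type conjecture of Dave and Haller for either sign.
\end{abstract}

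\maketitle

\section{Introduction and main results}\label{S:intro}

In Riemannian geometry, non-negative curvature has global consequences of at least three kinds:
\begin{enumerate}[(1)]
\item
It bounds Betti numbers, by Bochner's method.
\item
It makes flat tori rigid. A metric with non-negative scalar curvature on a torus is flat \cite{FM75,GL80}.
\item
It makes Euclidean space rigid. No compact piece can be replaced by a non-negatively curved one which is not flat \cite{SY79,GW82}.
\end{enumerate}

This article determines what becomes of these statements for generic rank two distributions in dimension five.
Such a distribution carries no metric, but its basic local invariant is a quartic form, found by Cartan \cite{C10}, and it makes sense to ask that this form has a sign.
We will see that the first statement fails completely, that the second holds for deformations of arbitrary size, and that the third holds without restriction.

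The question comes from the work of Dave and Haller \cite{DH22}.
They showed that the Rumin complex and the Bernstein--Gelfand--Gelfand (BGG) sequences are hypoelliptic, with the aim of relating the local geometry of filtered manifolds to their topology.
As a test case they conjectured an analogue of~(1) for the Cartan curvature.
They also asked whether formally homotopic parabolic geometries can fail to be homotopic, see \cite[Section~1.4]{DH22}.
The local theory of the Cartan curvature is highly developed \cite{C10,CS09,Z06a,Z06b,AN14}, but we know of no earlier global theorem under a condition on its sign.

We now state the results and indicate how they are proved.

\subsection{Generic distributions and their curvature}\label{SS:generic}

A smooth rank two distribution $D$ on a $5$-manifold $M$ is called \emph{generic}, or a $(2,3,5)$ distribution, if for every local frame $Y_1,Y_2$ of $D$ the vector fields
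\begin{equation}\label{E:frame}
Y_1,\quad Y_2,\quad [Y_1,Y_2],\quad [Y_1,[Y_1,Y_2]],\quad [Y_2,[Y_1,Y_2]]
\end{equation}
form a frame of $TM$.
Let $G_-$ be the simply connected nilpotent Lie group whose Lie algebra $\goe_-$ has a basis $X_1,\dotsc,X_5$ with non-trivial brackets
$$
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5.
$$
The left invariant vector fields $X_1,X_2$ span the \emph{standard distribution} on $G_-$.
It descends to $\Gamma\backslash G_-$ for every lattice $\Gamma$.
A pair $(M,D)$ isomorphic to such a quotient will be called a \emph{flat nilmanifold}.

The \emph{Cartan curvature} of a generic distribution is a section $\kappa$ of $S^4D^*$.
It vanishes if and only if $D$ is locally isomorphic to the standard distribution.
We abbreviate $\kappa(X)=\kappa(X,X,X,X)$, and call $\kappa$ \emph{semidefinite} if either $\kappa(X)\geq0$ for all $X\in D$, or $\kappa(X)\leq0$ for all $X\in D$.

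In \cite{DH22} the notation $\kappa\geq0$ stands for the stronger condition that $\kappa(X,Y,X,Y)\geq0$ for all $x\in M$ and $X,Y\in D_x$.
We adopt this notation, and write $\kappa>0$ if the inequality is strict for non-zero $X$ and $Y$.
Our rigidity results assume only semidefiniteness, while our examples satisfy the stronger inequalities.
The overall sign of $\kappa$ is a convention, which we fix in \eqref{E:W}.

\subsection{Rigidity results}\label{SS:rigidity}

We call $(M,D)$ \emph{standard at infinity} if $M$ is obtained from $G_-$ by replacing a closed ball $B$, in exponential coordinates, with a compact connected manifold $M_0$ having the same boundary, and if $D$ is the standard distribution outside $M_0$.
Our main result is the following.

\begin{thm}\label{thmA}
Let $D$ be a generic distribution on $M$ which is standard at infinity.
If its Cartan curvature is semidefinite, then the identity on $G_-\setminus B$ extends to a diffeomorphism $G_-\to M$ mapping the standard distribution to $D$.
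\end{thm}

Nothing is assumed about the topology of $M_0$, or about the size of the curvature.
The sign condition cannot be dropped, for genericity is preserved by all small compactly supported perturbations.

The proof sweeps out $M_0$ by cylinders over circles in the plane $G_-/[G_-,G_-]$.
To push flatness across a cylinder we use a family of exact integral identities for the linearized curvature, with exponential weights.
The sign condition turns them into a superlinear inequality for a weighted norm of $\kappa$, which forces $\kappa$ to vanish, see Proposition~\ref{P:cont}.
A second argument, based on the seven dimensional representation of $G_2$, shows that the flat coordinates cannot degenerate during the sweep, see Lemma~\ref{L:bounded}.
Sweeping by convex hypersurfaces is a familiar device from Hartogs extension and from boundary rigidity \cite{SUV21}.

On closed manifolds we have the following counterpart.

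\begin{thm}\label{thmB}
Let $M$ be a closed connected $5$-manifold.
In the space of generic distributions on $M$ with semidefinite Cartan curvature, equipped with the $C^\infty$ topology, those which turn $M$ into a flat nilmanifold form an open and closed subset.
\end{thm}

Openness is the analogue of the local rigidity of flat tori due to Fischer and Marsden \cite{FM75}.
For closedness we borrow a volume argument from the theory of affine manifolds with nilpotent holonomy \cite{FGH81,GH86}.

\subsection{Construction of distributions with a curvature sign}\label{SS:construction}

The conjecture in \cite[Section~1.4]{DH22} asserts that a closed connected $(M,D)$ with $\kappa\geq0$ has $b_1(M)\leq2$, and that $b_1(M)=0$ if in addition $\kappa$ is positive at one point.
The number two is the rank of the bundle in degree one of the Rumin complex, whose ranks are $1,2,3,3,2,1$.

\begin{thm}\label{thmC}
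\begin{enumerate}[(a)]
\item
For every closed orientable $3$-manifold $N$, there is a generic distribution with $\kappa>0$ on $N\times S^2$.
\item
For every $g\geq2$ there is a closed connected $5$-manifold with $b_1\geq4g$ which carries generic distributions with $\kappa>0$, with $\kappa=0$, and with $\kappa<0$.
\end{enumerate}
\end{thm}

Thus both parts of the conjecture are false, whichever sign convention is used, and none of $b_1,\dotsc,b_4$ is bounded under $\kappa>0$.
Part~(b) is an observation about rolling surfaces, whose Cartan curvature is known \cite{Z06a,AN14}.
Part~(a) is obtained by collapsing onto $N$.
The local model is the distribution which describes space curves of constant torsion, cf.~\cite{BH93}.

A generic distribution determines, up to homotopy, a reduction of the structure group of $TM$ to the group $\GL_2(\R)$ of graded automorphisms of $\goe_-$, cf.~\cite{DH19}.
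Two distributions are \emph{formally homotopic} if these reductions are homotopic.
Combining Theorem~\ref{thmB} with an explicit construction we obtain:

\begin{thm}\label{thmD}
Every nilmanifold $\Gamma\backslash G_-$ carries a generic distribution with $\kappa\leq0$ which is formally homotopic to the standard one, but cannot be joined to it by a path of generic distributions with semidefinite Cartan curvature.
\end{thm}

The construction adds an even number of loops to a locally convex curve.
The resulting dichotomy resembles Little's theorem \cite{L70}, in which the simple closed convex curves on $S^2$ form a component of their own.

\subsection{Discussion and open problems}\label{SS:outlook}

These results show that the sign of $\kappa$ does have global consequences, though not the ones a Weitzenb\"ock formula would predict.
Let us also say what they do not show.
We do not exhibit a closed manifold which carries a generic distribution but none with definite curvature.
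Theorem~\ref{thmB} makes the nilmanifolds natural candidates, while Theorem~\ref{thmD} shows that a proof would have to allow for non-flat semidefinite examples.
Theorem~\ref{thmD} concerns the h-principle \cite{G86} for distributions subject to a curvature condition, and makes no claim about generic distributions as such.
Finally, it would be interesting to know if Theorem~\ref{thmA} remains true when $D$ only approaches the standard distribution at infinity, as in the gap theorems of Greene and Wu \cite{GW82}.

\subsection{Organization of the paper}\label{SS:outline}

Section~\ref{S:curv} recalls the Cartan connection and derives the integral identities for the linearized curvature.
Theorem~\ref{thmA} is proved in Section~\ref{S:infinity}, and Theorem~\ref{thmB} in Section~\ref{S:nil}.
Section~\ref{S:examples} computes the curvature of several examples by means of abnormal curves, and contains the proofs of Theorems~\ref{thmC} and~\ref{thmD}.

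\section{The Cartan curvature and its linearization}\label{S:curv}

In this section we fix notation and collect the local facts used in both rigidity theorems.

\subsection{The Cartan connection}\label{SS:cartan}

Let $G\subseteq\SO(V)$ be the split real form of $G_2$, acting on its seven dimensional representation $V$, with invariant inner product $\langle-,-\rangle$ of signature $(3,4)$.
The group $G$ is transitive on the null rays in $V$.
Let $P$ be the stabilizer of the line spanned by a null vector $e_0$.
It corresponds to a grading $\goe=\goe_{-3}\oplus\cdots\oplus\goe_3$ with $\poe=\bigoplus_{j\geq0}\goe_j$, whose negative part is $\goe_-$.
Here $\goe_{-1}$ is spanned by $X_1,X_2$, and $\goe_{-3}$ by $X_4,X_5$.

We regard $G_-$ both as a subgroup of $G$ and as an open subset of the quadric $G/P$ of null lines, which we call the \emph{chart}.
There is a null vector $v_0$, fixed by $G_-$, such that $\langle v_0,e_0\rangle=1$ and the chart consists of the null lines not orthogonal to $v_0$.
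The stabilizer of $\R v_0$ is $\GL_2(\R)\ltimes G_-$.
It acts on the chart by graded automorphisms and left translations.

The first two exponential coordinates $x_1,x_2\colon G_-\to\R$ are homomorphisms.
The grading components of $V$ have dimensions $1,2,1,2,1$, and $X\mapsto Xe_0$ identifies $\goe_{-1}$ with the component next to $\R e_0$.
Hence there are $v_1,v_2\in V$ such that
\begin{equation}\label{E:xi}
x_i(g)=\langle v_i,ge_0\rangle,\qquad g\in G_-.
\end{equation}
We write $\theta$ for the Maurer--Cartan form of $G_-$.

A generic distribution $D$ on $M$ determines a principal $P$-bundle $\mathcal G\to M$ with a regular normal Cartan connection $\omega\in\Omega^1(\mathcal G;\goe)$, see \cite{C10} and \cite[Sections~3.1 and~4.3]{CS09}.
The pull back of $\omega$ along a local section will be called a \emph{gauge}, and denoted by $\omega$ too.
A gauge induces isomorphisms $T_yM\cong\goe/\poe$, and $D=\omega^{-1}(\goe_{-1}\oplus\poe)$.
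Its curvature is $K=d\omega+\frac12[\omega,\omega]$.
We will use the following standard facts.
\begin{enumerate}[(i)]
\item\label{F:lift}
A local isomorphism of generic distributions lifts uniquely to an equivariant map of Cartan bundles preserving the connections.
On a connected domain it is therefore determined by any of its germs.
For the standard distribution, $\mathcal G=G_-P\subseteq G$ with the Maurer--Cartan form.
\item\label{F:jet}
A frame of $D$ determines a gauge, through the exact Weyl structure of the scale it defines \cite[Section~5.1]{CS09}.
This gauge and $\kappa$ depend smoothly on a finite jet of the frame.
For the frame $X_1,X_2$ the gauge is $\theta$.
\item\label{F:split}
We have $K=L\kappa$ for a linear differential operator $L$ whose coefficients depend smoothly on a finite jet of the gauge.
\end{enumerate}
In \eqref{F:split}, $L$ is the BGG splitting operator of the adjoint tractor bundle.
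Indeed, $K$ is annihilated by the Kostant codifferential, it is closed by the Bianchi identity, and it projects to $\kappa$.
These properties characterize $L\kappa$, see \cite{CD01} or \cite[Section~4.3]{DH22}.

\subsection{Distributions near the standard one}\label{SS:near}

Let $h$ be a function with values in $\hom(\goe_{-1},\goe_{-2}\oplus\goe_{-3})$, defined on an open subset of $G_-$ or on a quotient by a lattice.
We let $D_h$ denote the distribution spanned by $X_1+hX_1$ and $X_2+hX_2$, in the left invariant trivialization.
If $D_h$ is generic, with Cartan curvature $\kappa$, we put $\kappa_h(X):=\kappa(X+hX)$ for $X\in\goe_{-1}$.

By \eqref{F:jet} there is an integer $k_0$ such that $\kappa_h$ is a smooth function of the left invariant derivatives $j^{k_0}h$ of order at most $k_0$.
Hence, as long as these are small,
\begin{equation}\label{E:taylor}
\kappa_h=\Lambda h+Q(h),\qquad|Q(h)|\leq C|j^{k_0}h|^2,
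\end{equation}
where $\Lambda$ is a left invariant linear differential operator.

\begin{lemma}[Integral identities]\label{L:linear}
Let $\xi\in\R^2$ be a unit vector and put $\xi^\perp:=-\xi_2X_1+\xi_1X_2$.
For every compactly supported $h$ on $G_-$ and every $\phi\in C^\infty(\R)$,
$$
\int_{G_-}\phi(\xi_1x_1+\xi_2x_2)\,(\Lambda h)(\xi^\perp)=0,
$$
with respect to Haar measure.
On $\Gamma\backslash G_-$ the same holds for every $h$, with $\phi=1$.
\end{lemma}

\begin{proof}
Applying a graded automorphism, we may assume $\xi=(1,0)$.
Write $hX_i=\sum_jh_i^jX_j$ and $(\Lambda h)(X_2)=\sum_{i,j}P^i_jh_i^j$, where $i\in\{1,2\}$, $j\in\{3,4,5\}$, and $P^i_j\in\mathcal U(\goe_-)$.

Consider the automorphisms $\sigma_\lambda$ of $G_-$ which multiply $X_j$ by $\lambda^{w_j}$, where $(w_1,\dotsc,w_5)=(0,1,1,1,2)$.
Then $\sigma_\lambda$ maps $D_h$ to $D_{\tilde h}$ with $\tilde h_i^j=\lambda^{w_j-w_i}h_i^j\circ\sigma_\lambda^{-1}$.
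By naturality, $\kappa_{\tilde h}(X_2)=\lambda^{-4}\kappa_h(X_2)\circ\sigma_\lambda^{-1}$.
It follows that $P^i_j$ is homogeneous of weight $4+w_j-w_i>0$ for this grading.

Since $X_1$ has weight zero, each Poincar\'e--Birkhoff--Witt monomial $X_5^{a_5}\cdots X_1^{a_1}$ occurring in $P^i_j$ begins with one of $X_2,\dotsc,X_5$.
These vector fields preserve Haar measure and annihilate $x_1$.
One integration by parts completes the proof.
\end{proof}

To make use of \eqref{E:taylor} we need coordinates in which $h$ is as small as the curvature.
They will come from approximate developing maps.

\begin{lemma}\label{L:compare}
Let $\omega$ be a gauge for $D$ over $U$, and let $\Phi\colon U\to G$ be such that $F:=\Phi P$ is a diffeomorphism onto an open subset of the chart.
Put $b:=\omega-\Phi^{-1}d\Phi$.
Wherever $b$ is small, $F_*D=D_h$ with $|h|\circ F\leq C|b|$.
If $j^kb$ is small, then $|j^kh|\circ F\leq C|j^kb|$.
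The constants depend only on local $C^{k+1}$ bounds for $\Phi$, $F$ and $F^{-1}$.
\end{lemma}

\begin{proof}
Write $\Phi=Fp$ with $p\colon U\to P$.
Then $\Ad_p(\Phi^{-1}d\Phi)\equiv F^*\theta$ modulo $\poe$.
Since $\Ad_p$ preserves $\goe_{-1}\oplus\poe$, the distribution $D$ is the preimage of this subspace under $F^*\theta+\Ad_pb$.
Solving this linear system for $h$ gives the statement.
\end{proof}

We will repeatedly use the following consequence of the Gagliardo--Nirenberg inequality.
Given $k$ and $\eta>0$, there is an $m$ such that
\begin{equation}\label{E:GN}
\|u\|_{C^k}\leq C\|u\|_{L^1}^{1-\eta}
\end{equation}
for all $u$ in a bounded subset of $C^m\cap L^1$.
This holds on closed manifolds, and uniformly on any family of domains with uniformly smooth boundaries.

\section{Distributions which are standard at infinity}\label{S:infinity}

The goal of this section is to prove Theorem~\ref{thmA}.
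Fix $c\in\R^2$, and put
$$
z:=(x_1,x_2)-c\colon G_-\to\R^2,\qquad r:=|z|,\qquad\Omega_R:=\{r>R\}\subseteq G_-.
$$
We let $\partial_r$ denote the radial vector field of the $z$-plane, extended to $G_-$ by keeping the other three exponential coordinates fixed.
Unless stated otherwise, subsets of $G_-$ carry the standard distribution.

\subsection{Continuation of flatness across a cylinder}\label{SS:cont}

The following proposition is the only place in this section where the sign of the curvature enters.

\begin{proposition}\label{P:cont}
Let $0<R_1<R$, and let $D$ be a generic distribution on $\Omega_{R_1}$ with semidefinite Cartan curvature.
Suppose $D$ admits a gauge $\omega$ which coincides with $\theta$ on $\Omega_R$ and outside a bounded set.
Then there exist $R'<R$ and a local isomorphism $\Omega_{R'}\to(\Omega_{R_1},D)$ which is the identity on $\Omega_R$ and outside a bounded set.
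\end{proposition}

\begin{proof}
We assume $\kappa(X)\geq0$ for all $X$.
In the other case, replace $\kappa$ by $-\kappa$ throughout.

\emph{Choice of coordinates.}
Define $\Phi\colon\Omega_{R_1}\to G$ by solving $\Phi^{-1}\partial_r\Phi=\omega(\partial_r)$ along the radial lines, with $\Phi$ equal to the inclusion on $\Omega_R$.
Then $\Phi$ is the inclusion outside a bounded set too.
Put $\varphi:=\Phi^{-1}d\Phi$ and $b:=\omega-\varphi$.
Since $\varphi$ is flat and $b(\partial_r)=0$,
\begin{equation}\label{E:ode}
\mathcal L_{\partial_r}b+[\varphi(\partial_r),b]=i_{\partial_r}K,\qquad b|_{\Omega_R}=0.
\end{equation}

The map $F:=\Phi P$ is the identity on $\Omega_R$ and outside a bounded set.
For small $\delta>0$ it therefore restricts to a diffeomorphism from a neighborhood of $\bar\Omega_R$ onto $\Omega_{R-3\delta}$, and $r\circ F$ increases along $\partial_r$ there.
By Lemma~\ref{L:compare}, $F_*D=D_h$, where $h$ vanishes on $\bar\Omega_R$ and outside a bounded set.
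Shrinking $\delta$, we may assume that \eqref{E:taylor} applies.

For $0\leq t\leq\delta$ put
$$
S_t:=\{r\geq R-t\},\qquad\mu(t):=\int_{S_t}|\kappa_h|.
$$
As $\kappa_h$ vanishes to infinite order along $\{r=R\}$, we have $\mu(t)=O(t^n)$ for every $n$.
The outward radial ray from a point of $F^{-1}(S_t)$ stays in this set.
Thus \eqref{E:ode}, Gronwall's inequality, and \eqref{F:split} give
\begin{equation}\label{E:hk}
\sup_{S_t}|h|\leq C\sup_{F^{-1}(S_t)}|b|\leq C\sup_{F^{-1}(S_t)}|K|\leq C\|\kappa_h\|_{C^l(S_t)},
\end{equation}
where $l$ is the order of $L$.
Here and below, constants do not depend on $t$, nor on the parameters $s$ and $\xi$.
Applying \eqref{E:GN} on $S_t$, first to $\kappa_h$ and then to $h$, we obtain $\|h\|_{C^{k_0}(S_t)}\leq C\mu(t)^{3/4}$.
Consequently,
\begin{equation}\label{E:Q}
\sup_{S_t}|Q(h)|\leq C\mu(t)^{3/2}.
\end{equation}

\emph{A weighted inequality.}
For $s>0$ put
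$$
m(s):=\max\Bigl\{e^{-s\delta},\ \sup_{0\leq t\leq\delta}e^{-st}\mu(t)\Bigr\}.
$$
Let $\chi$ be a smooth function of $r$ which equals one near $S_\delta$ and vanishes for $r\leq R-2\delta$.
Apply Lemma~\ref{L:linear} to $\chi h$ with the weight $e^{s(\xi\cdot z-R)}$.
This weight is at most $e^{-s(R-r)}$, so the complement of $S_\delta$ contributes $O(e^{-s\delta})$.
Using \eqref{E:taylor} and \eqref{E:Q} we find, for every unit vector $\xi$,
\begin{equation}\label{E:upper}
\int_{S_\delta}e^{s(\xi\cdot z-R)}\kappa_h(\xi^\perp)
\leq Ce^{-s\delta}+C\sup_{0\leq t\leq\delta}e^{-st}\mu(t)^{3/2}
\leq C\,m(2s/3)^{3/2}.
\end{equation}

We integrate this over $\xi\in S^1$, for $s\geq1$.
The integrand is non-negative.
At a point in the support of $\kappa_h$ we may therefore discard all $\xi$ whose angle with $z$ exceeds $1/s$.
On the remaining arc the weight is at least $C^{-1}e^{-s(R-r)}$.
Moreover, the integral of $\kappa_h(\xi^\perp)$ over this arc is at least $C^{-1}s^{-5}|\kappa_h|$, because $\int_{-1/s}^{1/s}|p|\geq C^{-1}s^{-5}\|p\|$ for all polynomials $p$ of degree at most four.
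Hence
$$
\int_{S_\delta}e^{-s(R-r)}|\kappa_h|\leq Cs^5\,m(2s/3)^{3/2}.
$$
The left hand side is at least $e^{-st}\mu(t)$ for each $t$.
We conclude that
\begin{equation}\label{E:recursion}
m(3s/2)\leq Cs^5\,m(s)^{3/2},\qquad s\geq1.
\end{equation}

\emph{Iteration.}
Put $\tilde m(s):=as^{10}m(s)$.
If the constant $a\geq1$ is large enough, then \eqref{E:recursion} implies $\tilde m(3s/2)\leq\tilde m(s)^{3/2}$.
Since $\mu$ vanishes to infinite order, $m(s)$ decays faster than every power of $s$.
Thus there are $s_0\geq1$ and $\tau>0$ with $\tilde m(s_0)=e^{-\tau s_0}$.
By induction, $m(s_j)\leq e^{-\tau s_j}$ for $s_j:=(3/2)^js_0$.

For $0<t<\min\{\tau,\delta\}$ we obtain $\mu(t)\leq e^{(t-\tau)s_j}$ for all $j$, so $\mu(t)=0$.
By \eqref{E:hk}, $h$ vanishes on $S_t$.
The restriction of $F^{-1}$ to $\Omega_{R-t}$ is the desired local isomorphism.
\end{proof}

\subsection{Flat coordinates do not degenerate}\label{SS:bounded}

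From now on $(M,D)$ is standard at infinity.
We call the curves $t\mapsto x\exp(tX)$, with $0\neq X\in\goe_{-1}$, \emph{horizontal lines}.
Up to parametrization these are the abnormal curves of the standard distribution, see \cite{BH93} or Section~\ref{SS:abnormal}.
In particular, local isomorphisms preserve them.

In exponential coordinates, a horizontal line through $x$ with $|X|=1$ has velocity $X+O(|x|)$ and acceleration $O(|x|)$ at $t=0$.
Hence, if it is tangent to the boundary of a sufficiently small ball about the origin, then it lies outside that ball for small $t\neq0$.
Enlarging $M_0$ and applying a dilation, we may assume that $B$ is such a small ball.
We may also assume that the identity on $G_-\setminus B$ extends to a local isomorphism on a neighborhood of the closure of this set.

Choose $c$ so that $r>2$ on $B$, and put
$$
W_R:=\Omega_R\cup(G_-\setminus B).
$$
This is the complement of a compact convex set, and $W_1=G_-$.
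We call $R\geq1$ \emph{admissible} if there is an injective local isomorphism $f\colon W_R\to M$ which is the identity on $G_-\setminus B$.
In this case, $f$ maps $\Omega_R\cap B$ into $M_0$, and preimages of compact sets are bounded.
By \eqref{F:lift}, $f$ lifts to a diffeomorphism $\hat f\colon W_RP\to\mathcal G|_U$, where $U:=f(W_R)$.

\begin{lemma}\label{L:bounded}
If $R$ is admissible, then $\hat f(\Omega_R\cap B)$ is relatively compact in $\mathcal G$.
\end{lemma}

\begin{proof}
An inner product on $\goe$ induces Riemannian metrics on $\mathcal G$ and $G$, through the Cartan connection and the Maurer--Cartan form.
For these, $\hat f$ is a local isometry.
Fix also a Riemannian metric on $M$.
Choose a compact set $\mathcal K\subseteq\mathcal G$ which projects onto $M_0$, and a compact neighborhood $\mathcal K'$ of $\mathcal K$.
It suffices to show that
$$
E:=\bigl\{g\in G:gP\in\Omega_R\cap B,\ \hat f(g)\in\mathcal K\bigr\}
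$$
is relatively compact in $G$.
Indeed, each $x\in\Omega_R\cap B$ satisfies $xp\in E$ for some $p\in P$.
These $p$ then stay in a compact set, and $\hat f(x)\in\mathcal Kp^{-1}$.

Let $g\in E$.
Choose a unit vector $\xi$ such that $gP$ lies in the half space $\{\xi\cdot z>R\}\subseteq\Omega_R$.
By \eqref{E:xi} there is a vector $v\in V$ such that $\xi\cdot z-R=\langle v,y\rangle/\langle v_0,y\rangle$ at each point $\R y$ of the chart.
Changing the signs of both $v$ and $v_0$ if necessary, we may assume that both are positive on $ge_0$.

Identify the space of null rays with $S^2\times S^3$ by means of a fixed orthogonal splitting of $V$, and let $y_0$ be the ray of $e_0$.
On $S^2\times S^3$ the function $\ell(y):=\langle v,gy\rangle$ has the form $a'\cdot y'+a''\cdot y''$, with maximum $\ell_{\max}=|a'|+|a''|$, and $\ell(y_0)>0$.

Fix a small $\varepsilon>0$.
Starting at $y_0$, move each of the two components along a great circle towards the maximum of its summand, for a distance $\varepsilon$ or until the maximum is reached.
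Along this path $\ell$ does not decrease.
At its endpoint $y_1$ we have $\ell_{\max}-\ell(y_1)\leq(1-\beta)(\ell_{\max}-\ell(y_0))$, with $\beta\in(0,1)$ depending only on $\varepsilon$.
Thus $\ell(y_1)\geq\beta\ell_{\max}$.
It follows that $\ell$ is positive on a ball $O$ about $y_1$ whose radius is at most $\varepsilon$ and depends only on $\varepsilon$.

Let $\varsigma$ be a fixed local section of $G\to S^2\times S^3$ near $y_0$, with $\varsigma(y_0)=1$.
Let $\gamma$ be the path from $y_0$ to $y_1$, followed by a radius of $O$.
We claim that $g\varsigma(\gamma)P$ stays in $\Omega_R$, and that $\hat f(g\varsigma(\gamma))$ stays in $\mathcal K'$.
As long as the first path stays in the chart, it stays in the half space, for $\ell$ is positive along $\gamma$.
The second path is then defined, starts in $\mathcal K$, and has length at most $C\varepsilon$.
So it stays in $\mathcal K'$, provided $\varepsilon$ was chosen small, independently of $g$.
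This in turn confines the first path to a bounded subset of the chart.
Hence it cannot leave the chart, and the claim follows.

The form $\varsigma^{-1}d\varsigma$ is a coframe modulo $\poe$, and $\mathcal K'$ is compact.
Therefore the differential of the map $O\to U$, $y\mapsto f(g\varsigma(y)P)$, has an inverse which is bounded independently of $g$.
By path lifting, $U$ contains a ball of fixed radius about $f(g\varsigma(y_1)P)$.
Thus $\hat f(g\varsigma(y_1))$ lies in a compact subset of $\mathcal G|_U$ which does not depend on $g$.
Since $\hat f$ is a diffeomorphism onto $\mathcal G|_U$, the element $g\varsigma(y_1)$ lies in a fixed compact subset of $G$, and so does $g$.
\end{proof}

\begin{remark}
Injectivity of $f$ is essential in the last step.
The projection from $G_-\setminus\{1\}$ onto its quotient by a dilation is a local isomorphism to a closed manifold whose lift is unbounded near the identity.
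\end{remark}

\subsection{Proof of Theorem~\ref{thmA}}\label{SS:proofA}

Large $R$ are admissible.
By \eqref{F:lift}, the maps belonging to different admissible values are compatible.
Hence the infimum $R$ of these values is admissible.
If $R=1$, then $f\colon G_-\to M$ is an injective and proper local diffeomorphism to a connected manifold, and we are done.
We suppose $R>1$ and derive a contradiction.

The restriction $u\colon\Omega_R\to\mathcal G$ of $\hat f$ satisfies $X_iu=\omega^{-1}(X_i)\circ u$ for $i=1,\dotsc,5$.
By Lemma~\ref{L:bounded} it maps bounded sets to relatively compact sets.
Differentiating these equations, we see that all derivatives of $u$ are bounded on bounded sets.
So $u$ extends smoothly to $\bar\Omega_R$, with $u^*\omega=\theta$.

Extend it further to a smooth map $u\colon\Omega_{R_1}\to\mathcal G$, for some $R_1<R$, which coincides with the lift of the identity outside a bounded set.
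If $R_1$ is close to $R$, the projection $\tilde f\colon\Omega_{R_1}\to M$ of $u$ is a local diffeomorphism, and $u^*\omega$ is a gauge for $\tilde f^*D$ as in Proposition~\ref{P:cont}.
Composing $\tilde f$ with the map provided there, we extend $f|_{\Omega_R}$ to a local isomorphism $\Omega_{R'}\to M$, with $1<R'<R$, which is the identity outside a bounded set.
In each fiber of $z$ the complement of $B$ is connected and unbounded.
By \eqref{F:lift}, the extension is therefore the identity on $\Omega_{R'}\setminus B$.
We have thus extended $f$ to a local isomorphism on $W_{R'}$.

It remains to show that $f$ is injective on $W_{R''}$ for some $R''<R$.
Suppose it is not.
Then there are $R_j\nearrow R$ and points $x^{(j)}\neq y^{(j)}$ in $W_{R_j}$ with the same image, and we may assume $x^{(j)}\notin W_R$.
Both sequences are bounded.
We may assume that they converge to a point $x\in B\cap\{r=R\}$ and to a point $y$ in the closure of $W_R$.
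As $f$ is locally injective near $x$, we have $x\neq y$.
Near both points $f|_{W_R}$ extends to a local isomorphism, and $f(x)=f(y)$.

If $y\in W_R$, then the image of a small neighborhood of $y$ meets the image of the part of $\Omega_R$ near $x$.
This contradicts injectivity on $W_R$.
Otherwise, each of $x$ and $y$ lies on the boundary of one of the smooth domains $\Omega_R$ and $G_-\setminus B$, both contained in $W_R$.
Both domains contain every horizontal line tangent to their boundary, for small non-zero parameter values.
Their germs at $x$ and $y$ are mapped to two germs of smooth domains at $f(x)$, which are disjoint by injectivity on $W_R$.
The two boundaries must then have the same tangent hyperplane.
This hyperplane contains a line of $D$, and the punctured abnormal curve in this direction lies in both domains.
This is again a contradiction.

Hence some $R''<R$ is admissible, contrary to the choice of $R$.
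\qed

\section{Flat nilmanifolds}\label{S:nil}

In this section we prove Theorem~\ref{thmB}, which is the combination of Propositions~\ref{P:open} and~\ref{P:closed}.

\subsection{Local rigidity}\label{SS:open}

Let $M=\Gamma\backslash G_-$, and consider the flat connection $d^\theta=d+[\theta,-]$ on $\goe$-valued forms.
Its cohomology is $H^*(\goe_-;\goe)$.
This follows from Nomizu's theorem \cite{N54} by induction along a composition series of the unipotent module $\goe$.

By Kostant's theorem, $H^1(\goe_-;\goe)$ is concentrated in homogeneity $-2$, see the table in \cite[Section~4.6]{DH22} with $a=1$ and $b=0$.
Hence every class in degree one is represented by a form $A\theta$ with $A\in\hom(\goe_{-1},\goe_{-3})$.
All of these are tangent to actual deformations.
Indeed, $\id+A$ is an automorphism of $\goe_-$, so $\theta_A:=(\id+A)\theta$ is flat.
We let $\alpha_A$ denote the corresponding automorphism of $G_-$.

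\begin{proposition}\label{P:open}
Every generic distribution $D$ on $\Gamma\backslash G_-$ which has semidefinite Cartan curvature and is sufficiently $C^\infty$ close to the standard one defines a flat nilmanifold.
\end{proposition}

\begin{proof}
By \eqref{F:jet}, $D$ has a global gauge $\omega$ close to $\theta$.
For $g\colon M\to G$ put $\omega^g:=g^{-1}\omega g+g^{-1}dg$.
Fix a large integer $k$, and let $\Pi$ denote the $L^2$ orthogonal projection onto the $d^\theta$-closed $1$-forms.
By elliptic Hodge theory, $\Pi$ is bounded on the Sobolev space $H^k$, and $\|b\|_{H^k}\leq C\|d^\theta b\|_{H^{k-1}}$ whenever $\Pi b=0$.

Consider the map
$$
(\zeta,A,\omega)\mapsto\Pi\bigl(\omega^{\exp\zeta}-\theta_A\bigr),\qquad\zeta\in H^{k+1}(M;\goe).
$$
At $(0,0,\theta)$ its derivative in the first two variables is $(\zeta,A)\mapsto d^\theta\zeta-A\theta$.
By the preceding remarks this is onto the closed forms.
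The implicit function theorem provides $g=\exp\zeta$ and $A$, with $\zeta$ and $A$ small, such that $b:=\omega^g-\theta_A$ is small in $H^k$ and $\Pi b=0$.
The curvature of $\omega^g$ is
$$
\Ad_g^{-1}K=d^\theta b+[A\theta,b]+\tfrac12[b,b].
$$
Absorbing the last two terms and using \eqref{F:split}, we get
\begin{equation}\label{E:bK}
\|b\|_{H^k}\leq C\|K\|_{H^{k-1}}\leq C\|\kappa\|_{C^{k+l}}.
\end{equation}

Define $\Phi\colon G_-\to G$ by $\Phi(x):=\alpha_A(x)g(x)^{-1}$.
Then $\omega-\Phi^{-1}d\Phi=\Ad_gb$.
Since $g$ is close to the identity, $F:=\Phi P$ takes values in the chart and descends to a diffeomorphism $M\to\alpha_A(\Gamma)\backslash G_-$.
It has finite differentiability, as high as we please for large $k$.
By Lemma~\ref{L:compare}, $F_*D=D_h$ with $\|h\|_{C^{k_0}}\leq C\|b\|_{H^k}$.

As $\kappa$ is semidefinite, $|\kappa_h|$ is comparable to $\pm\int_{S^1}\kappa_h(\xi^\perp)d\xi$, with the same sign at all points.
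Integrating \eqref{E:taylor} and using Lemma~\ref{L:linear}, \eqref{E:bK} and \eqref{E:GN}, we obtain
$$
\|\kappa\|_{L^1}\leq C\|h\|_{C^{k_0}}^2\leq C\|\kappa\|_{C^{k+l}}^2\leq C\|\kappa\|_{L^1}^{3/2}.
$$
The constants are uniform in a neighborhood of the standard distribution.
Thus $\kappa=0$ if $D$ is close enough.
Then $b=0$ by \eqref{E:bK}, the map $\Phi$ is smooth since $\Phi^{-1}d\Phi=\omega$, and $F$ is an isomorphism onto a flat nilmanifold.
\end{proof}

\subsection{Limits of flat nilmanifolds}\label{SS:closed}

A limit of flat nilmanifolds is of course flat.
What has to be shown is that its developing map is still a diffeomorphism onto a chart, with holonomy in $G_-$.

\begin{proposition}\label{P:closed}
Suppose $D_j$ converges to a generic distribution $D$ in the $C^\infty$ topology, and each $(M,D_j)$ is a flat nilmanifold.
Then so is $(M,D)$.
\end{proposition}

\begin{proof}
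The bundles $D_j$ are trivial, so we may choose frames which converge to a frame of $D$.
By \eqref{F:jet} we obtain flat gauges $\omega_j\to\omega$.
On the universal covering, solve $\Phi_j^{-1}d\Phi_j=\omega_j$ with $\Phi_j=1$ at a base point.
The maps $\Phi_j$ converge to a solution $\Phi$ for $\omega$, and their holonomy homomorphisms converge to the holonomy $\rho\colon\pi_1(M)\to G$ of $\Phi$.
In particular, the image of $\rho$ consists of unipotent elements.

For each $j$ there is a null vector $w_j$, fixed by the holonomy, such that $\langle w_j,\Phi_je_0\rangle>0$ everywhere.
Normalizing these and passing to a subsequence, we get a non-zero null vector $w$, fixed by $\rho$, with $\langle w,\Phi e_0\rangle\geq0$.

On the cone of non-zero null vectors, the function $\langle w,-\rangle$ changes sign near each of its zeros.
Indeed, its differential does not vanish at zeros outside $\R w$.
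Near points of $\R w$ it is given, in suitable coordinates, by a non-zero multiple of the indefinite quadratic form on $w^\perp/\R w$.
Since $F:=\Phi P$ is a local diffeomorphism, we conclude that $\langle w,\Phi e_0\rangle>0$ everywhere.

Multiplying $\Phi$ by a constant, we may thus assume that $F$ takes values in the chart and $\rho$ in $\GL_2(\R)\ltimes G_-$.
By unipotence we may even assume that $\rho$ takes values in the nilpotent group $H$ with Lie algebra $\mathfrak h=\R Z\ltimes\goe_-$, where $ZX_1=X_2$ and $ZX_2=0$.

Fix a diffeomorphism $M\cong\Gamma\backslash G_-$.
By Malcev's theorem, $\rho$ extends to a homomorphism $\rho\colon G_-\to H$.
The orbit map $o\colon G_-\to G_-$, $o(x):=\rho(x)\cdot1$, and the map $F$ are both $\rho$-equivariant with respect to $\Gamma$.
They are equivariantly homotopic, for the chart is contractible.
As $H$ preserves the Haar volume form of the chart,
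$$
\int_Mo^*\vol=\int_MF^*\vol\neq0.
$$
The left invariant form $o^*\vol$ is therefore non-zero, and $\rho(\goe_-)$ is complementary to $\R Z$ in $\mathfrak h$.

A subalgebra of codimension one in a nilpotent Lie algebra contains the commutator ideal.
So $\rho(\goe_-)$ is spanned by $X_2,\dotsc,X_5$ and $X_1+tZ$, for some $t\in\R$.
Now $\ad(X_1+tZ)^3X_2=tX_5$, whereas $\goe_-$ has step three.
Hence $t=0$, and $\rho$ is an automorphism of $G_-$.

Consequently, $F$ pulls back a left invariant Riemannian metric to a metric which descends to $M$, and is thus complete.
It follows that $F$ is a covering, hence a diffeomorphism.
It induces an isomorphism $(M,D)\cong\rho(\Gamma)\backslash G_-$.
\end{proof}

\section{Distributions with definite and semidefinite curvature}\label{S:examples}

In this section we prove Theorems~\ref{thmC} and~\ref{thmD}.
All curvature computations are reduced to a few Lie brackets by a theorem of Zelenko.

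\subsection{Abnormal curves}\label{SS:abnormal}

An immersed curve tangent to $D$ is called \emph{abnormal} if it is a critical point of the endpoint map on the space of such curves with fixed initial point.
For a generic distribution there is exactly one abnormal curve in each direction of $D$, up to parametrization \cite{BH93}.
Their tangent lifts foliate the total space of the projectivized bundle $\pi\colon\mathbb PD\to M$.

Let $X$ be a local vector field spanning this foliation, and write $Y':=[X,Y]$ for vector fields and $p':=Xp$ for functions.
Locally, there is a nowhere vanishing vertical vector field $e$ such that
\begin{equation}\label{E:jacobi}
e''''+(pe')'+qe\equiv0\mod X
\end{equation}
for some functions $p$ and $q$.
This is the structure equation of the Jacobi curve of Agrachev and Zelenko \cite{AZ02,Z06a}.
Zelenko proved that its fundamental form, or Wilczynski invariant, is the Cartan curvature up to a universal non-zero factor, see \cite{Z06a,Z06b} and also \cite{DZ09}.
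We normalize $\kappa$ so that this reads
\begin{equation}\label{E:W}
\kappa(\pi_*X)=q-\tfrac3{10}p''-\tfrac9{100}p^2.
\end{equation}

In practice one need not know the abnormal curves in advance.

\begin{lemma}\label{L:abnormal}
Let $X$ and $e$ be local vector fields on $\mathbb PD$ such that $\pi_*X$ spans the tautological line and $e$ spans the vertical bundle.
If they satisfy an equation of the form \eqref{E:jacobi}, then the integral curves of $X$ project to abnormal curves, and \eqref{E:W} holds.
\end{lemma}

\begin{proof}
By \eqref{E:jacobi}, the span $\mathcal E$ of $X,e,e',e'',e'''$ is invariant under the flow of $X$.
It has rank at most five and contains the vertical bundle, so $\pi_*\mathcal E$ is a proper subspace at each point.

Consider a variation, through curves tangent to $D$, of the projection of an integral curve of $X$.
Its tangent lift is a variation through curves tangent to the span of $X$ and $e$.
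The variation field $J$ of the lift therefore satisfies $\mathcal L_XJ\in\mathcal E$.
If the initial point in $M$ is fixed, then $J$ starts in $\mathcal E$, and hence stays in $\mathcal E$.
Thus the endpoint map is not submersive.
\end{proof}

\subsection{Definite curvature}\label{SS:definite}

In the following two examples $D$ carries a Euclidean metric, and $\kappa(X)=a|X|^4$ for a constant $a$.
Then $\kappa(X,Y,X,Y)=\frac a3\bigl(|X|^2|Y|^2+2(X\cdot Y)^2\bigr)$, so $\kappa$ has the sign of $a$ in the strong sense of Section~\ref{SS:generic}.

\begin{example}[Curves of constant torsion]\label{Ex:torsion}
On $\R^3\times S^2$, with points $(y,\nu)$, consider the distribution defined by $dy=\nu\times d\nu$.
Its unit circle bundle is the group of orientation preserving Euclidean motions, with $\nu$ as the first vector of the moving frame.
Let $R_i$ and $T_i$ denote the left invariant infinitesimal rotations and translations, so that $[R_i,R_j]=\sum_k\epsilon_{ijk}R_k$ and $[R_i,T_j]=\sum_k\epsilon_{ijk}T_k$.

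The vertical bundle is spanned by $e=R_1$.
The distribution is spanned by the projections of $X=R_3+T_3$ and $R_2+T_2$.
Their bracket is $-2T_1$ modulo $R_1$, and further brackets yield $T_2$ and $T_3$.
Hence the distribution is generic.

On the span of $R_1,R_2,T_1,T_2$, the operators $\ad R_3$ and $\ad T_3$ commute, and their squares are $-1$ and $0$.
Thus $(\ad_X^2+1)^2e=0$, which is \eqref{E:jacobi} with $p=2$ and $q=1$.
By Lemma~\ref{L:abnormal}, $a=16/25$.
\end{example}

\begin{example}[Rolling surfaces]\label{Ex:rolling}
We recall this example from \cite{BH93,Z06a,BM09,AN14}.
Let $\Sigma_1$ and $\Sigma_2$ be oriented surfaces of constant curvatures $c_1\neq c_2$.
Their oriented orthonormal frame bundles $\mathcal F_i$ carry frames $A_i,B_i,C_i$, with $C_i$ generating the circle action and
$$
[C_i,A_i]=B_i,\qquad[C_i,B_i]=-A_i,\qquad[A_i,B_i]=c_iC_i.
$$
Let $M$ be the quotient of $\mathcal F_1\times\mathcal F_2$ by the flow of $e=C_1+C_2$.
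The projections of $X=A_1+A_2$ and $B_1+B_2$ span a distribution on $M$.
It is generic, for their bracket is $(c_1-c_2)C_1$ modulo $e$.

We have $(\ad_X^2+c_1)(\ad_X^2+c_2)e=0$.
Lemma~\ref{L:abnormal} gives
\begin{equation}\label{E:rolling}
a=c_1c_2-\tfrac9{100}(c_1+c_2)^2=-\tfrac1{100}(9c_1-c_2)(c_1-9c_2).
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmC}]
To see (a), recall that $N$ is parallelizable, and choose a coframe $\eta\in\Omega^1(N;\R^3)$.
For $\varepsilon>0$, let $D_\varepsilon$ be the distribution on $N\times S^2$ defined by
$$
\eta=\varepsilon\,\nu\times d\nu.
$$
Near a point of $N$ choose coordinates $u$ with $\eta=du$ at the origin, and substitute $u=\varepsilon y$.
As $\varepsilon\to0$, the form $\varepsilon^{-1}\eta$ converges to $dy$ with all derivatives on $\{|y|\leq1\}$.
By compactness the coordinates can be chosen so that this is uniform in the point.
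Hence, in these coordinates, $D_\varepsilon$ converges to the distribution of Example~\ref{Ex:torsion}.
Genericity and $\kappa>0$ are open conditions on a finite jet, so $D_\varepsilon$ satisfies both for small $\varepsilon$.

To see (b), take for $\Sigma_1$ and $\Sigma_2$ a closed surface $\Sigma$ of genus $g$, with metrics of curvature $c_1=-1$ and $c_2=-t$.
The manifold in Example~\ref{Ex:rolling} is a circle bundle over $\Sigma\times\Sigma$ which does not depend on $t$, and $b_1\geq4g$.
By \eqref{E:rolling}, we have $\kappa>0$ for $1<t<9$, $\kappa=0$ for $t=9$, and $\kappa<0$ for $t>9$.
\end{proof}

\begin{remark}
By \eqref{E:rolling}, the flat structures with curvature ratio nine can be deformed to structures with definite curvature of either sign.
This applies to rolling spheres as well as to hyperbolic surfaces.
Proposition~\ref{P:open} therefore does not extend to all closed flat manifolds.
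\end{remark}

\subsection{Semidefinite curvature on nilmanifolds}\label{SS:twisted}

Let $\noe\subseteq\goe_-$ be the ideal spanned by $X_2,\dotsc,X_5$.
Let $S\cong\SL_2(\R)\ltimes\R^2$ be the group of those automorphisms of $\noe$ which fix $X_4$ and $X_5$ and preserve the span of $X_2,X_3,X_4$.
Its Lie algebra contains $A:=\ad(X_1)|_\noe$.
It also contains the derivation $Z$ which maps $X_3$ to $X_2$ and annihilates the other basis vectors.

For a $2\pi$-periodic function $k$, define $\Psi_k\colon\R\to S$ by
$$
\dot\Psi_k=\Psi_k\,(A-kZ),\qquad\Psi_k(0)=\id.
$$
Then $\Psi_k(t+2\pi)=\Psi_k(2\pi)\Psi_k(t)$.

\begin{lemma}\label{L:monodromy}
On the space of trigonometric polynomials of degree at most two, the map $k\mapsto\Psi_k(2\pi)$ is a diffeomorphism from a neighborhood of $k=1$ onto a neighborhood of the identity in $S$.
\end{lemma}

\begin{proof}
We have $\Psi_1(t)X_2=\cos t\,X_2+\sin t\,X_3+(1-\cos t)X_4$, and $\Psi_1(t)X_3$ is the derivative of this curve.
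Thus $\Psi_1(2\pi)=\id$.
The derivative of our map at $k=1$ is
$$
\phi\mapsto-\int_0^{2\pi}\phi\,\Psi_1Z\Psi_1^{-1}\,dt.
$$
The endomorphism $\Psi_1Z\Psi_1^{-1}$ maps $X_2$ to $-\sin t\,\Psi_1X_2$ and $X_3$ to $\cos t\,\Psi_1X_2$.
Its matrix entries span the trigonometric polynomials of degree at most two.
Hence the derivative is injective.
Both spaces have dimension five, so the inverse function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Applying a graded automorphism, we may assume $x_1(\Gamma)=\Z$.
Let $n$ be a large even integer.
By Lemma~\ref{L:monodromy} there is a function $k$, close to $1$ with two derivatives, such that $\Psi_k(2\pi)=\exp(A/n)$.
Put $t:=2\pi nx_1$.
Then
$$
\psi:=\exp(-x_1A)\,\Psi_k(t)
$$
is an $S$-valued function of $x_1$ with period $1/n$.
The vector fields $T:=X_1/(2\pi n)$ and $E_j:=\psi X_j$, for $j=2,\dotsc,5$, descend to a frame on $\Gamma\backslash G_-$.
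Their only non-trivial brackets are
$$
[T,E_2]=E_3,\qquad[T,E_3]=E_4-kE_2,\qquad[E_2,E_3]=E_5,
$$
where $k=k(t)$.
Hence $T$ and $E_2$ span a generic distribution $D$.

To compute its curvature, let $\lambda$ be the affine coordinate on the fibers of $\mathbb PD$ which corresponds to the line through $X=T+\lambda E_2$, and put $e=\partial_\lambda$.
Then
$$
e'=-E_2,\qquad e''=-E_3,\qquad e'''=-E_4+kE_2-\lambda E_5,\qquad e''''=\dot kE_2+kE_3.
$$
This is \eqref{E:jacobi} with $p=k$ and $q=0$, for all $\lambda$.
By Lemma~\ref{L:abnormal},
$$
\kappa=-\bigl(\tfrac3{10}\ddot k+\tfrac9{100}k^2\bigr)\,dt^4.
$$
Since $k$ is close to $1$, we have $\kappa\leq0$, and $\kappa$ vanishes nowhere.
By Theorem~\ref{thmB}, no path with semidefinite curvature joins $D$ to the standard distribution.

Finally, consider the frame \eqref{E:frame} of $TM$ associated with $T,E_2$.
It differs from $X_1,\dotsc,X_5$ by a function of $x_1\in\R/\Z$ with values in $\GL_5^+(\R)$ and period $1/n$.
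Since $n$ is even and $\pi_1(\GL_5^+(\R))=\Z/2$, this loop is contractible.
The two frames are therefore homotopic, and $D$ is formally homotopic to the standard distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ02}
A.~Agrachev and I.~Zelenko.
Geometry of Jacobi curves.~I.
\emph{J. Dynam. Control Systems}, 8:93--140, 2002.

\bibitem{AN14}
D.~An and P.~Nurowski.
Twistor space for rolling bodies.
\emph{Comm. Math. Phys.}, 326:393--414, 2014.

\bibitem{BM09}
G.~Bor and R.~Montgomery.
$G_2$ and the rolling distribution.
\emph{Enseign. Math.}, 55:157--196, 2009.

\bibitem{BH93}
R.~L. Bryant and L.~Hsu.
Rigidity of integral curves of rank 2 distributions.
\emph{Invent. Math.}, 114:435--461, 1993.

\bibitem{CD01}
D.~M.~J. Calderbank and T.~Diemer.
Differential invariants and curved Bernstein--Gelfand--Gelfand sequences.
\emph{J. Reine Angew. Math.}, 537:67--103, 2001.

\bibitem{CS09}
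A.~\v{C}ap and J.~Slov\'ak.
\emph{Parabolic geometries.~I}.
American Mathematical Society, Providence, RI, 2009.

\bibitem{C10}
\'E.~Cartan.
Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 27:109--192, 1910.

\bibitem{DH19}
S.~Dave and S.~Haller.
On 5-manifolds admitting rank two distributions of Cartan type.
\emph{Trans. Amer. Math. Soc.}, 371:4911--4929, 2019.

\bibitem{DH22}
S.~Dave and S.~Haller.
Graded hypoellipticity of BGG sequences.
\emph{Ann. Global Anal. Geom.}, 62:721--789, 2022.

\bibitem{DZ09}
B.~Doubrov and I.~Zelenko.
On local geometry of non-holonomic rank 2 distributions.
\emph{J. Lond. Math. Soc.}, 80:545--566, 2009.

\bibitem{FM75}
A.~E. Fischer and J.~E. Marsden.
Deformations of the scalar curvature.
\emph{Duke Math. J.}, 42:519--547, 1975.

\bibitem{FGH81}
D.~Fried, W.~Goldman, and M.~W. Hirsch.
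Affine manifolds with nilpotent holonomy.
\emph{Comment. Math. Helv.}, 56:487--523, 1981.

\bibitem{GH86}
W.~Goldman and M.~W. Hirsch.
Affine manifolds and orbits of algebraic groups.
\emph{Trans. Amer. Math. Soc.}, 295:175--198, 1986.

\bibitem{GW82}
R.~E. Greene and H.~Wu.
Gap theorems for noncompact Riemannian manifolds.
\emph{Duke Math. J.}, 49:731--756, 1982.

\bibitem{G86}
M.~Gromov.
\emph{Partial differential relations}.
Springer, Berlin, 1986.

\bibitem{GL80}
M.~Gromov and H.~B. Lawson.
Spin and scalar curvature in the presence of a fundamental group.~I.
\emph{Ann. of Math.}, 111:209--230, 1980.

\bibitem{L70}
J.~A. Little.
Nondegenerate homotopies of curves on the unit 2-sphere.
\emph{J. Differential Geom.}, 4:339--348, 1970.

\bibitem{N54}
K.~Nomizu.
On the cohomology of compact homogeneous spaces of nilpotent Lie groups.
\emph{Ann. of Math.}, 59:531--538, 1954.

\bibitem{SY79}
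R.~Schoen and S.-T. Yau.
On the proof of the positive mass conjecture in general relativity.
\emph{Comm. Math. Phys.}, 65:45--76, 1979.

\bibitem{SUV21}
P.~Stefanov, G.~Uhlmann, and A.~Vasy.
Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge.
\emph{Ann. of Math.}, 194:1--95, 2021.

\bibitem{Z06a}
I.~Zelenko.
On variational approach to differential invariants of rank two distributions.
\emph{Differential Geom. Appl.}, 24:235--259, 2006.

\bibitem{Z06b}
I.~Zelenko.
Fundamental form and the Cartan tensor of $(2,5)$-distributions coincide.
\emph{J. Dyn. Control Syst.}, 12:247--276, 2006.

\end{thebibliography}

\end{document}
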